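\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{remark}[thm]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\New}{\mathsf{New}}
\newcommand{\Old}{\mathsf{Old}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{Supercritical Voronoi percolation beyond Euclidean space}
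\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove supercritical sharpness for Poisson--Voronoi percolation on every homogeneous Riemannian manifold and, more generally, on every quasi-transitive geodesic space. At every intensity and every $p>p_c$, the probability that a point lies in a bounded cluster of volume at least $n$ is at most $e^{-c\Phi(n)}$, where $\Phi$ is the isoperimetric profile of the space. To our knowledge, this was open outside Euclidean space, even for the hyperbolic plane. On nonamenable spaces, we deduce that the percolation probability is analytic and that infinite clusters have anchored expansion. The proof rests on an exploration in which every revealed location can be joined to the explored cluster at a bounded cost.
\end{abstract}

\maketitle

\section{Introduction}

Voronoi percolation is a model of random media that has all the symmetries of the underlying space. One places Poisson points in the space, assigns each location to its nearest point, and colours the resulting cells black or white independently. When black is frequent enough, unbounded black regions appear. The basic problem about this phase is to show that the bounded black regions are then as small as the geometry allows, however close the parameter is to criticality. This property is called \emph{supercritical sharpness}.

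We work in the following setting. A \emph{quasi-transitive space} is an unbounded, proper, geodesic metric space $(X,d)$ with a Radon measure $\mu$ of full support, such that spheres have measure zero and the $\mu$-preserving isometries act cocompactly. Examples include all connected noncompact homogeneous Riemannian manifolds, noncompact universal covers of closed manifolds, finite-dimensional normed spaces, and infinite Cayley graphs whose edges are viewed as unit intervals.

Fix $o\in X$ and $\lambda>0$. Under $\PP_p$, we sample a Poisson process of \emph{nuclei} with intensity $\lambda\mu$. Each closed Voronoi cell is coloured black with probability $p$ and white otherwise. The components of the union of the black cells are the \emph{clusters}. We write $C_o$ for the cluster of $o$, which is empty if $o$ is not black, and set
\[
p_c=p_c(X,\lambda)\coloneqq\inf\{p\in[0,1]\colon \PP_p(\text{some cluster is unbounded})=1\}.
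\]
By ergodicity, the probability in this definition is always $0$ or $1$. For $p>p_c$, Harris' inequality gives $\theta(p)\coloneqq\PP_p(C_o\text{ is unbounded})>0$.

A bounded cluster must be enclosed by white cells, so its probability should be governed by isoperimetry. For a compact set $A\subseteq X$, let $\partial A\coloneqq\{x\in X\colon 0<d(x,A)\le1\}$. The \emph{isoperimetric profile} of $X$ is
\[
\Phi(n)\coloneqq\inf\{\mu(\partial A)\colon A\subseteq X\text{ compact},\ \mu(A)\ge n\}.
\]
It has order $n^{(k-1)/k}$ in $\mathbb R^k$, at least $n^{3/4}$ in the Heisenberg group, and at least $n/\log n$ in Sol; see~\cite{CS93}. We call $X$ \emph{nonamenable} if $\inf_{n>0}\Phi(n)/n>0$. The hyperbolic spaces $\mathbb H^k$, and more generally all symmetric spaces of noncompact type, are nonamenable.

In Euclidean space, both sides of the phase transition are understood. Bollob\'as and Riordan~\cite{BR06} treated the plane. In higher dimensions, Duminil-Copin, Raoufi and Tassion~\cite{DRT19} proved subcritical sharpness, and Dembin and Severo~\cite{DS23} proved supercritical sharpness. The study of the hyperbolic model began with Benjamini and Schramm~\cite{BS01}. Its thresholds have since been investigated on hyperbolic spaces, on symmetric spaces of higher rank and on general manifolds~\cite{HM21,GR25,BDRS25}, and Li and Liu~\cite{LL21} proved subcritical sharpness in $\mathbb H^k$. We are not aware of a supercritical counterpart in any curved space. Even in $\mathbb H^2$, planar duality does not reduce the question to the subcritical one, since both colours percolate for a whole interval of parameters~\cite{BS01}.

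For independent bond percolation on transitive graphs, the corresponding problem is now solved. It was settled by Grimmett and Marstrand~\cite{GM90} for Euclidean lattices, by Hermon and Hutchcroft~\cite{HH21} for nonamenable graphs, by Contreras, Martineau and Tassion~\cite{CMT24} for graphs of polynomial growth, and by Diskin, Easo, Radhakrishnan, Sudakov and Tassion~\cite{DERST26} in general.

Our main result establishes supercritical sharpness for Voronoi percolation on all quasi-transitive spaces.

\begin{theorem}\label{thm:main}
Let $X$ be a quasi-transitive space and let $\lambda>0$. For every $p>p_c(X,\lambda)$, there is $c>0$ such that, for every $n\ge1$,
\[
\PP_p\bigl(C_o\text{ is bounded},\ \mu(C_o)\ge n\bigr)\le\exp\bigl(-c\,\Phi(n)\bigr).
\]
\end{theorem}

In the nonamenable case, we obtain the continuum versions of the main conclusions of~\cite{HH21}. We view a cluster as a graph on its cells, with two cells adjacent when they intersect. An infinite connected graph has \emph{anchored expansion} if there are a vertex and a constant $\alpha>0$ such that every sufficiently large finite connected set $S$ containing this vertex has at least $\alpha|S|$ neighbours outside $S$.

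\begin{theorem}\label{thm:nonamenable}
Let $X$ be a nonamenable quasi-transitive space, let $\lambda>0$, and let $p\in(p_c,1)$.
\begin{enumerate}[\upshape(a)]
\item On the event that $C_o$ is bounded, its volume, its diameter and the number of cells meeting it all have exponential tails.
\item The function $\theta$ is real analytic at $p$.
\item Almost surely, every unbounded cluster has anchored expansion.
\end{enumerate}
\end{theorem}

Anchored expansion of the uncoloured tessellation was proved, in its edge version, for $\mathbb H^2$ by Benjamini, Paquette and Pfeffer~\cite{BPP18} and for $\mathbb H^k$ by Benjamini, Krauz and Paquette~\cite{BKP21}.

The Euclidean proof in~\cite{DS23} compares the model with a finite-range truncation, applies the Grimmett--Marstrand method to the truncation, and concludes by renormalisation from local uniqueness of large clusters. This route is closed in spaces with infinitely many unbounded clusters. The theorem of~\cite{DERST26} cannot be applied after conditioning on the tessellation either. Its proof needs bounded degrees and a uniform lower bound on the probability that a ball connects to infinity, whereas a Poisson process has arbitrarily large holes and arbitrarily dense clumps.

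We keep the scheme of~\cite{DERST26}, in which the unbounded clusters are brought close to a given set one seed at a time, but we run it on the Poisson process itself. The main point is that the region one must reveal to determine a cluster is also the region where a new black nucleus would attach to it. Hence the long-range dependence caused by a hole is matched by a long-range way of gluing across that hole. Clumps are handled by a coupling that clears a region with a probability that does not depend on its contents. No truncation, renormalisation or control on the shapes of cells is needed. In particular, we obtain a short proof of the volume bound in~\cite{DS23}, although not of the local uniqueness theorem proved there.

Section~\ref{s:outline} states the key estimate and describes the argument. Section~\ref{s:proof} contains the proofs.

\section{Proof outline}\label{s:outline}

We write $B(x,r)$ for the closed ball. By cocompactness, for each $r>0$, the measure $\mu(B(x,r))$ is bounded away from $0$ and $\infty$ uniformly in $x$. A \emph{configuration} is a pair $(\beta,W)$, where $\beta\subseteq X$ is locally finite and $W\subseteq X$ is closed. Its black set is
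\[
\cB(\beta,W)\coloneqq\{y\in X\colon d(y,\beta)\le d(y,W)\}.
\]
Let $\PP_{u,w}$ be the law of two independent Poisson processes with intensities $u\mu$ and $w\mu$, so that $\PP_p=\PP_{p\lambda,(1-p)\lambda}$. By the triangle inequality, for every point $x$ and every closed set $W$,
\begin{equation}\label{eq:star}
\{y\colon d(y,x)\le d(y,W)\}\text{ contains every geodesic from $x$ to any of its points.}
\end{equation}

For a nonempty compact set $F$, put $\Phi(F)\coloneqq\inf\{\mu(\partial A)\colon A\supseteq F\text{ compact}\}$. A point $x$ is a \emph{probe} for $F$ in a configuration $(\beta^*,W^*)$ if it lies in an unbounded component of $\cB(\beta^*,W^*)$ and
\begin{equation}\label{eq:probe}
d(x,F)\le6,\qquad d(x,\beta^*)\le1,\qquad W^*\cap B(x,15)\subseteq F.
\end{equation}
The next estimate plays the role that \cite[Proposition~2.1]{DERST26} plays on graphs.

\begin{proposition}\label{prop:probes}
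Let $q\in(p_c,1)$, $u>q\lambda$ and $0<w<(1-q)\lambda$. For every $\eps>0$, there is $c_0>0$ with the following property. Let $F$ be nonempty and compact. Let $(\beta^*,W^*)$ be an arbitrary fixed finite configuration inside $F$, and be distributed according to $\PP_{u,w}$ outside $F$. Then, for every positive integer $t\le c_0\Phi(F)$,
\[
\PP(\text{there are $t$ probes for $F$ at pairwise distances greater than $30$})\ge\tfrac12e^{-\eps t}.
\]
\end{proposition}

To deduce Theorem~\ref{thm:main}, we thin the black nuclei slightly, erasing some and turning others white. Let $K$ be the union of the unbounded clusters that remain. We measure the contact between $C_o$ and $K$ by the number of white cells meeting both, plus the volume of the locations where one new black nucleus would join them. Each probe contributes a constant to this quantity. Thus, given a bounded cluster $C_o$ of volume at least $n$, contact of order $t$ has probability at least $\frac12e^{-\eps t}$ for $t$ of order $\Phi(n)$. On the other hand, when the thinned nuclei are restored, such contact leaves $C_o$ bounded with probability at most $e^{-ct}$, where $c$ does not depend on $\eps$. Comparing the two bounds proves the theorem. For bond percolation, this comparison is due to Hutchcroft~\cite{H23}, and we use it in the form given in~\cite{DERST26}.

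To prove the proposition, we cut $X$ into blocks of unit size and grow an explored region from far away towards $F$. At each step, everything already explored is treated as solid white. This makes the next step monotone in the unexplored nuclei and independent of the explored ones. We show that the exploration started from any large ball is likely to reach many solid white blocks (Lemma~\ref{l:contacts}). We also show that a local modification at any reached block creates a black connection, however far this block is from the cluster (Lemma~\ref{l:gluing}). These two facts let us attach one new piece per step with probability close to one.

We use two standard facts about Poisson processes. The first is Harris' inequality~\cite[Theorem~20.4]{LP17}: events that are increasing in $\beta$ and decreasing in $W$ are positively correlated under $\PP_{u,w}$. The second is the multivariate Mecke equation~\cite[Theorem~4.4]{LP17}: if $\omega$ is a Poisson process with diffuse intensity $\pi$, and $f\ge0$ is measurable, then
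\begin{equation}\label{eq:mecke}
\EE\sum_{\nu\subseteq\omega\text{ finite}}f(\nu,\omega\setminus\nu)=\int\EE f(\nu,\omega)\,M(\mathrm d\nu),
\qquad\text{where } M\coloneqq\sum_{j\ge0}\frac{\pi^{\otimes j}}{j!}.
\end{equation}

\section{Supercritical sharpness via thinning and sprinkling}\label{s:proof}

Theorem~\ref{thm:main} is trivial for $p=1$, so fix $p_c<q<p<1$. Put
\[
s\coloneqq(p-q)\lambda/3,\qquad u\coloneqq p\lambda-2s>q\lambda,\qquad w\coloneqq(1-p)\lambda+s<(1-q)\lambda.
\]
Let $\beta,\gamma,\xi,W$ be independent Poisson processes with intensities $u\mu$, $s\mu$, $s\mu$ and $(1-p)\lambda\mu$. We regard them as a single marked process $\omega$ of total intensity $\lambda\mu$. The configuration $(\beta\cup\gamma\cup\xi,W)$ has law $\PP_p$, and $C_o$ refers to this configuration. The \emph{thinned configuration} $(\beta,\gamma\cup W)$ has law $\PP_{u,w}$. Let $K$ be the union of its unbounded clusters.

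Write $g(y)\coloneqq d(y,\beta\cup\gamma\cup W)$. For $x\in X$ and $A\subseteq X$, define
\[
V(x)\coloneqq\{y\colon d(y,x)\le g(y)\},\qquad
F(A)\coloneqq\{x\colon V(x)\cap A\ne\varnothing\}=\bigcup_{y\in A}B(y,g(y)).
\]
Each $V(x)$ is closed, and it is connected by~\eqref{eq:star}. It follows from the definitions that
\begin{equation}\label{eq:union}
\cB(\beta,\gamma\cup W)=\bigcup_{x\in\beta}V(x)
\qquad\text{and}\qquad
\cB(\beta\cup\gamma\cup\xi,W)=\bigcup_{x\in\beta\cup\gamma\cup\xi}V(x).
\end{equation}
Since $F(A)$ is compact whenever $A$ is, both unions are locally finite. Hence clusters are closed, and they are relatively open in the black set.

Let $\cE$ be the event that $C_o$ is nonempty and bounded, and write $F_o\coloneqq F(C_o)$. Let $\cE_m\coloneqq\cE\cap\{\Phi(F_o)\ge m\}$. The amount of contact between $C_o$ and $K$ is
\[
T\coloneqq\bigl|(\gamma\cup W)\cap F_o\cap F(K)\bigr|+\mu\bigl(F_o\cap F(K)\bigr).
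\]
Set $v_0\coloneqq\min\{1,\inf_x\mu(B(x,1))\}$, $\kappa\coloneqq\min\{s,s/w\}$ and $\eps\coloneqq\kappa v_0/2$. Let $c_0$ be given by Proposition~\ref{prop:probes}, whose proof is deferred to Subsection~\ref{s:exploration}. We first show that a large bounded cluster has a fair chance of much contact.

\begin{lemma}\label{l:thinning}
For every positive integer $t\le c_0m$,
\[
\PP(\cE,\ T\ge v_0t)\ge\tfrac12e^{-\eps t}\,\PP(\cE_m).
\]
\end{lemma}

\begin{proof}
We begin by identifying the law of $\omega$ outside $F_o$. Suppose that $\cE$ holds, and let $\omega'$ be a locally finite marked configuration that agrees with $\omega$ on $F_o$. Since $F_o$ is compact, $\omega$ and $\omega'$ agree on a neighbourhood of $F_o$. This neighbourhood contains $B(y,g(y))$ for all $y$ close enough to $C_o$. So $g$ and the black set are the same for $\omega$ and $\omega'$ near $C_o$. As $C_o$ is compact and relatively open in the black set, $\omega'$ has the same $C_o$ and the same $F_o$.

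Let $\cN$ be the set of finite marked configurations $\nu$ that satisfy $\cE$ and are contained in $F_o(\nu)$. By the previous paragraph, $\cE$ holds if and only if there is $\nu\subseteq\omega$ with $\nu\in\cN$ and $(\omega\setminus\nu)\cap F_o(\nu)=\varnothing$. In that case $\nu=\omega\cap F_o$, so $\nu$ is unique. Hence~\eqref{eq:mecke} gives, for $f\ge0$,
\begin{equation}\label{eq:markov}
\EE\bigl[\mathbf 1_{\cE}\,f(\omega\cap F_o,\ \omega\setminus F_o)\bigr]
=\int_{\cN}e^{-\lambda\mu(F_o(\nu))}\,\EE f\bigl(\nu,\ \omega\setminus F_o(\nu)\bigr)\,M(\mathrm d\nu).
\end{equation}
In other words, given $\cE$ and $\omega\cap F_o$, the process outside $F_o$ is Poisson with its original intensity. We may therefore apply Proposition~\ref{prop:probes} to the thinned configuration with $F=F_o$. Given $\cE_m$, with probability at least $\frac12e^{-\eps t}$ there are $t$ probes at pairwise distances greater than $30$.

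It remains to show that, on $\cE$, every probe $x$ yields a contribution of at least $v_0$ to $T$ from within $B(x,15)$. We distinguish two cases.

Suppose first that $\gamma\cup W$ meets $B(x,15)$, and let $x'$ be a point of $\gamma\cup W$ nearest to $x$. Then $x'\in F_o$ by~\eqref{eq:probe}. For every point on a geodesic from $x$ to $x'$, the point $x'$ is a nearest point of $\gamma\cup W$. Hence this geodesic is covered by the closed sets $\cB(\beta,\gamma\cup W)$ and $V(x')$. It starts in $K$, so its first point in $V(x')$ belongs to $K$. Thus $x'\in F(K)$, and $x'$ contributes $1$ to $T$.

Suppose now that $\gamma\cup W$ misses $B(x,15)$. Every $y\in B(x,7)$ has $d(y,\beta)\le8\le d(y,\gamma\cup W)$, so $B(x,7)\subseteq K$. By~\eqref{eq:probe}, there are $z\in B(x,6)$ and $y\in C_o$ with $d(y,z)\le g(y)$. The bounded cluster $C_o$ is disjoint from $K$, so $d(y,z)>1$. Let $z'$ be the point at distance $1$ from $z$ on a geodesic from $z$ to $y$. Then
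\[
z'\in K,\qquad B(z',1)\subseteq B(y,g(y)),\qquad g(z')\ge g(y)-d(y,z')\ge1.
\]
Hence $B(z',1)\subseteq F_o\cap F(K)$, and this ball contributes at least $v_0$ to $T$.
\end{proof}

We next bound the same event from above, by restoring the thinned nuclei.

\begin{lemma}\label{l:sprinkling}
For every $\tau>0$, we have $\PP(\cE,\ T\ge\tau)\le e^{-\kappa\tau}$.
\end{lemma}

\begin{proof}
Reveal the sets $\beta$ and $\gamma\cup W$. They determine $g$, $K$ and $F(K)$. Then reveal $\gamma$ and $\xi$ outside $F(K)$. Let $C'$ be the component of $o$ in the union of the sets $V(x)$ over $x\in(\beta\cup\gamma\cup\xi)\setminus F(K)$. Define $T'$ in the same way as $T$, with $F(C')$ in place of $F_o$. Both $C'$ and $T'$ are determined by the revealed information.

On $\cE$, there is no $x\in\beta\cup\gamma\cup\xi$ for which $V(x)$ meets both $C_o$ and $K$, since $C_o$ would then be unbounded by~\eqref{eq:union}. It follows that $C_o=C'$, that $T=T'$, and that $F(C')\cap F(K)$ contains no point of $\gamma\cup\xi$.

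Given the revealed information, the points of $(\gamma\cup W)\cap F(K)$ belong to $\gamma$ independently with probability $s/w$, and $\xi\cap F(K)$ is an independent Poisson process of intensity $s\mu$. So the conditional probability that $F(C')\cap F(K)$ contains no point of $\gamma\cup\xi$ is at most $e^{-\kappa T'}$. Averaging over the event $\{T'\ge\tau\}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply the two lemmas with $t=\lfloor c_0m\rfloor$ and $\tau=v_0t$. Since $\kappa v_0=2\eps$, they give $\PP(\cE_m)\le2e^{-\eps t}$; this bound is trivial when $t=0$. We also have $\PP(\cE_m)\le1-\theta(p)<1$. Hence there is $c>0$ such that
\begin{equation}\label{eq:general}
\PP\bigl(\cE,\ \Phi(F_o)\ge m\bigr)\le e^{-cm}\qquad\text{for all }m\ge0.
\end{equation}
As $C_o\subseteq F_o$, the inequality $\mu(C_o)\ge n$ implies $\Phi(F_o)\ge\Phi(n)$. The theorem follows.
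\end{proof}

\subsection{The exploration and proof of Proposition~\ref{prop:probes}}\label{s:exploration}

This subsection does not use the processes and constants fixed above.

Take a maximal set of points of $X$ at pairwise distances at least $1/2$, and call these points \emph{centres}. Assigning each point of $X$ to a nearest centre gives a locally finite Borel partition of $X$ into \emph{blocks}. Each block contains the open ball of radius $1/4$ about its centre and lies in the closed ball of radius $1/2$. So blocks have diameter at most $1$, and their measures are bounded away from $0$ and $\infty$.

Two blocks are \emph{adjacent} if their closures meet. This defines the \emph{block graph}, which is connected and has bounded degree. We identify a set of blocks with its union when convenient. For $A\subseteq X$, let $[A]_r$ be the set of blocks $b$ with $d(b,A)\le r$, and put $D_r\coloneqq\sup_b|[b]_r|<\infty$.

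Our first lemma says that a small change in the intensities suffices to clear entire blocks of white nuclei, however many they contain. A related property of a truncated model, in which the number of white nuclei per box is capped, is used in~\cite{DS23}.

\begin{lemma}\label{l:coupling}
Let $0<u_1<u_2$ and $w_1>w_2>0$. There are $\rho\in(0,1)$ and a coupling of $(\beta_1,W_1)\sim\PP_{u_1,w_1}$, $(\beta_2,W_2)\sim\PP_{u_2,w_2}$ and a random set $\cA$ of blocks such that:
\begin{enumerate}[\upshape(i)]
\item $\cA$ contains each block independently with probability $\rho$, and is independent of $(\beta_1,W_1)$;
\item $\beta_1\subseteq\beta_2$ and $W_2\subseteq W_1$;
\item every block in $\cA$ contains a point of $\beta_2$ and no point of $W_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\rho_0\in(0,1)$ so small that, whenever $v$ is the measure of a block,
\[
\frac{1-e^{-w_2v}}{1-e^{-w_1v}}\le1-\rho_0
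\qquad\text{and}\qquad
1-e^{-(u_2-u_1)v}\ge\rho_0.
\]
We work independently in each block $b$, and write $v=\mu(b)$. Let $N_i$ be Poisson with mean $w_iv$. The ratio $\PP(N_2=j)/\PP(N_1=j)$ is decreasing in $j$, and hence so is $\PP(N_2\ge j)/\PP(N_1\ge j)$. For $j\ge1$, the latter ratio is therefore at most $1-\rho_0$.

Let $\chi$ be a Bernoulli variable of mean $\rho_0$, independent of $N_1$. We have just shown that $N_2$ is stochastically dominated by $(1-\chi)N_1$, so we may couple them with $N_2\le(1-\chi)N_1$. Take an independent sequence of independent $\mu$-uniform points in $b$, and let $W_i\cap b$ consist of its first $N_i$ terms.

Independently of all this, sample $\beta_1\cap b$, and obtain $\beta_2\cap b$ by adding an independent Poisson process of intensity $(u_2-u_1)\mu$. The event that $\chi=1$ and some point is added has probability at least $\rho_0^2$, and it is independent of $(\beta_1,W_1)$. Using one more independent coin, we put $b$ in $\cA$ on a subevent of probability exactly $\rho\coloneqq\rho_0^2$.
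\end{proof}

We now describe a single exploration. Let $(\beta,W)\sim\PP_q$ and let $U$ be a finite set of blocks. We make everything outside $U$ solid white by setting
\[
W_U\coloneqq(W\cap U)\cup\overline{X\setminus U},\qquad
h_U(y)\coloneqq d(y,W_U),\qquad
\cB_U\coloneqq\cB(\beta\cap U,W_U).
\]
By~\eqref{eq:star}, $\cB_U$ is a finite union of compact connected sets. For a finite set $I$ of blocks, let $Y_U(I)$ be the union of $\overline I$ and the components of $\cB_U$ that meet $\overline I$. The set of blocks \emph{reached} from $I$ is
\[
R_U(I)\coloneqq\bigl\{b\colon \overline b\text{ meets }B(y,h_U(y))\text{ for some }y\in Y_U(I)\bigr\}.
\]
It has the following properties.
\begin{enumerate}[label=\upshape(R\arabic*)]
\item\label{R1} The set $R_U(I)$ is increasing in $I$ and $\beta$, and decreasing in $W$. It contains $I$ and all blocks adjacent to $I$.
\item\label{R2} Every block of $R_U(I)$ is equal or adjacent to a block of $U\cup I$.
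\item\label{R3} There is an open set $O\supseteq Y_U(I)$ with $O\cap\cB_U\subseteq Y_U(I)$ such that, for $y\in O$, every block whose closure meets $B(y,h_U(y))$ belongs to $R_U(I)$.
\item\label{R4} For every set $R$ of blocks, the event $\{R_U(I)=R\}$ depends only on the nuclei in $R\cap U$.
\end{enumerate}
Property~\ref{R1} is immediate. For~\ref{R2}, note that $B(y,h_U(y))\subseteq\overline U$ when $h_U(y)>0$, while a point of $Y_U(I)$ with $h_U(y)=0$ lies in $\overline I$ or in $\beta\cap U$. For~\ref{R3}, note that the balls in the definition of $R_U(I)$ have a compact union, which is at positive distance from the unreached blocks. As $h_U$ is continuous and $\cB_U$ has finitely many components, any small enough neighbourhood of $Y_U(I)$ works. Finally, by~\ref{R3}, changing the nuclei in unreached blocks changes neither $h_U$ nor $\cB_U$ on $O$. This gives~\ref{R4}.

The next lemma shows that an exploration from a large ball reaches many blocks outside $U$. As in~\cite{GM90}, the reason is that a few contacts could be sealed off at a bounded cost.

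\begin{lemma}\label{l:contacts}
Let $q\in(p_c,1)$, $N\ge1$ and $\delta>0$. There is an integer $r\ge1$ such that, for every finite $U$ and every ball $I$ of radius $r$ in the block graph,
\[
\PP_q\bigl(|R_U(I)\setminus U|<N\bigr)\le\delta^2.
\]
\end{lemma}

\begin{proof}
Fix $q_0\in(p_c,q)$ and apply Lemma~\ref{l:coupling} with the two colours exchanged. This gives $(\beta_0,W_0)\sim\PP_{q_0}$ with $\beta_0\subseteq\beta$ and $W\subseteq W_0$. It also gives a set $\cA$ of some density $\rho$, independent of $(\beta,W)$, whose blocks each contain a point of $W_0$ and no point of $\beta_0$. Write $J\coloneqq R_U(I)\setminus U$, $Y\coloneqq Y_U(I)$ and $\cB_0\coloneqq\cB(\beta_0,W_0)$.

We claim that if $[J]_5\subseteq\cA$, then no unbounded component of $\cB_0$ meets $I$. Let $O$ be as in~\ref{R3} and take $y\in O\cap\cB_0$. By~\ref{R3},
\[
h_U(y)=\min\{d(y,W\cap U),\ d(y,J)\},
\]
where the distance to the empty set is infinite. Suppose that $J\ne\varnothing$. If $d(y,J)\le3$, then $B(y,1)$ meets $W_0$ and $B(y,2)$ misses $\beta_0$, which contradicts $y\in\cB_0$. So $d(y,J)>3$. On a shortest geodesic from $y$ to $\overline J$, consider the point at distance $2$ from the end. Its block lies in $\cA$, and therefore $d(y,W_0)\le d(y,J)-1$.

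Whether or not $J$ is empty, a point $x\in\beta_0$ nearest to $y$ thus satisfies
\[
d(y,x)\le d(y,W_0)\le h_U(y)\qquad\text{and}\qquad d(y,x)<d(y,J).
\]
By~\ref{R3}, the block of $x$ belongs to $R_U(I)\setminus J\subseteq U$. Hence $y\in\cB_U$, and so $y\in Y$. This shows that $O\cap\cB_0=Y\cap\cB_0$. This set is compact, is relatively open in $\cB_0$, and contains $I\cap\cB_0$. The claim follows.

Since $\cA$ is independent of $J$, the claim gives
\[
\rho^{D_5N}\,\PP_q(|J|<N)\le\PP_{q_0}(\text{no unbounded cluster meets }I).
\]
The set $I$ contains a metric ball whose radius tends to infinity with $r$. As $q_0>p_c$, cocompactness shows that the right-hand side tends to $0$, uniformly in the position of $I$.
\end{proof}

We turn to gluing. In a configuration $(\beta^*,W^*)$, call a block $b$ \emph{clear} if every block of $[b]_3$ contains a point of $\beta^*$ and no point of $W^*$. If $b$ is clear and $d(y,b)\le2$, then $d(y,\beta^*)\le1\le d(y,W^*)$. So the closed $2$-neighbourhood of $b$, which is connected, lies in one component of $\cB(\beta^*,W^*)$. We denote this component by $C^*(b)$.

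\begin{lemma}\label{l:gluing}
Suppose that $\beta\cap U\subseteq\beta^*$ and $W^*\subseteq W_U$. Let $I$ be a finite connected set of clear blocks. Then $C^*(b)$ is the same for all clear blocks $b\in R_U(I)$.
\end{lemma}

\begin{proof}
Adjacent clear blocks have the same component, so $\overline I$ lies in a single component $C^*$. Since $\cB_U\subseteq\cB(\beta^*,W^*)$, we have $Y_U(I)\subseteq C^*$. Let $b\in R_U(I)$ be clear, and choose $y\in Y_U(I)$ and $z\in\overline b$ with $d(y,z)\le h_U(y)$. It suffices to show that $y\in C^*(b)$, and we may assume that $d(y,z)>2$.

Let $z'$ be the point at distance $1$ from $z$ on a geodesic from $z$ to $y$. The block of $z'$ contains some $x\in\beta^*$. Then $d(x,z)\le2$, so $x\in C^*(b)$. Moreover,
\[
d(y,x)\le d(y,z')+1=d(y,z)\le h_U(y)\le d(y,W^*).
\]
By~\eqref{eq:star}, a black geodesic joins $x$ to $y$.
\end{proof}

We can now prove the proposition. The choice of seeds at balanced locations follows~\cite[Sections~4 and~5]{DERST26}. One difference is that we reveal the randomness used for gluing only after the whole exploration has ended. A block reached in several rounds then remains available for gluing in each of them.

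\begin{proof}[Proof of Proposition~\ref{prop:probes}]
Apply Lemma~\ref{l:coupling} to $(\beta,W)\sim\PP_q$ and a configuration with law $\PP_{u,w}$. Obtain $(\beta^*,W^*)$ from the latter by replacing its part in $F$ with the prescribed configuration. Put $\sigma\coloneqq\rho/3$. We may assume that $\cA\supseteq\cA_1\cup\cA_2\cup\cA_3$, where each $\cA_i$ contains each block independently with probability $\sigma$, and $\cA_1,\cA_2,\cA_3,(\beta,W)$ are independent. The three sets will supply seeds, gluing and probes, respectively.

We choose the constants in the following order; none of them depends on $F$.
\begin{itemize}
\item Let $L\coloneqq\lceil D_{31}\sigma^{-D_{15}}\rceil$, and take $\delta\in(0,1/4)$ with $(1-4\delta)^L\ge e^{-\eps}$.
\item Take $N$ such that every set of $N$ blocks contains, with probability at least $1-\delta$, a block $b$ with $[b]_3\subseteq\cA_2$. This is possible because at least $N/D_7$ of the sets $[b]_3$ are pairwise disjoint.
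\item Let $r$ be given by Lemma~\ref{l:contacts}, and take $\ell$ with $(1-\sigma^{D_{r+5}})^\ell\le\delta$.
\item Let $v_1\coloneqq\sup_x\mu(B(x,2))$ and $c_0\coloneqq\bigl(v_1L(1+\ell D_{2r+11})\bigr)^{-1}$.
\end{itemize}
Fix a positive integer $t\le c_0\Phi(F)$, and put $m\coloneqq Lt$ and $S\coloneqq[F]_5$. If a block $b$ is equal or adjacent to a block outside $S$, then $d(b,F)>4$, so all blocks of $[b]_3$ are disjoint from $F$. For such a block,
\begin{equation}\label{eq:clear}
[b]_3\subseteq\cA\quad\Longrightarrow\quad b\text{ is clear in }(\beta^*,W^*).
\end{equation}
Fix a finite set of blocks $\Lambda\supseteq S$, and let $E_0$ be its complement.

\smallskip
\emph{Balanced blocks.} Let $E\supseteq E_0$ be a deterministic set of blocks, and let $U$ be the finite set of blocks outside $E\cup S$. For a finite set $I$ of blocks outside $S$, define
\begin{align*}
\New(I)&\coloneqq\{R_U(I)\text{ contains a block of }S\setminus E\},\\
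\Old(I)&\coloneqq\{\text{some block of $E$ is in or adjacent to $I$}\}\cup\{|R_U(I)\cap E|\ge N\}.
\end{align*}
For a block $a\notin S$, let $I_j(a)$ be the ball of radius $j$ about $a$ in the block graph with $S$ deleted. Call $a$ \emph{balanced for $E$} if $\New(I_{r+1}(a))$ and $\Old(I_{r+1}(a))$ both have $\PP_q$-probability at least $1-\delta$. We claim that
\begin{equation}\label{eq:balanced}
\text{if $|S\cap E|<m$, then at least $m\ell D_{2r+11}$ blocks are balanced for $E$.}
\end{equation}

To see this, let $a\notin S$ and $I=I_r(a)$. If some block of $S$ is adjacent to $I$, then one of $\New(I)$ and $\Old(I)$ holds surely, by~\ref{R1}. Otherwise, $I$ is a ball of the full block graph. Lemma~\ref{l:contacts} then shows that, with probability at least $1-\delta^2$, the set $R_U(I)$ contains $N$ blocks of $E\cup S$. In both cases, $\PP_q(\New(I)\cup\Old(I))\ge1-\delta^2$. By~\ref{R1} and Harris' inequality, one of the two events has probability at least $1-\delta$. We say accordingly that $a$ has \emph{new type} or \emph{old type}; it may have both.

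Let $Q$ consist of the balanced blocks and the blocks of $S\cap E$. Then $Q$ meets every path from $S$ to $E_0$. Indeed, suppose that the last block of $S$ on such a path is not in $E$. The next block has new type, and the final block has old type. Let $a$ be the last block of new type on the path. Either $a$ or its successor has old type, and so $a$ is balanced by~\ref{R1}.

If $Q$ is infinite, then~\eqref{eq:balanced} holds. Otherwise, let $Z$ be the set of blocks joined to $S$ by paths avoiding $Q$. Then $Z\subseteq\Lambda$, so $A\coloneqq\overline{Z\cup Q}$ is a compact set containing $F$. Take $y\in\partial A$, and let $z\in A$ be nearest to $y$. The point $z$ lies in the closure of a block of $Z\cup Q$. Being a limit of points outside $A$, it also lies in the closure of a block outside $Z\cup Q$. The first block must then belong to $Q$, and $y$ is within distance $2$ of its centre. Hence $v_1|Q|\ge\mu(\partial A)\ge\Phi(F)\ge t/c_0$. This gives $|Q|\ge m(1+\ell D_{2r+11})$ and proves~\eqref{eq:balanced}.

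\begin{algorithm}\label{alg}
Start with $E=E_0$. While $|S\cap E|<m$, let $U$ be the set of blocks outside $E\cup S$, and perform the following round. All choices are made according to a fixed ordering of the blocks.
\begin{enumerate}[\upshape(a)]
\item\label{step:a} Choose $\ell$ blocks that are balanced for $E$, at distance greater than $2r+11$ from one another and from all blocks chosen in earlier rounds.
\item\label{step:b} Reveal $\cA_1$ on $[a]_{r+5}$ for each chosen block $a$. If none of these sets is contained in $\cA_1$, declare failure. Otherwise, take the first $a$ with $[a]_{r+5}\subseteq\cA_1$, and call $I\coloneqq I_{r+1}(a)$ the \emph{seed} of the round.
\item\label{step:c} Reveal $R_U(I)$ and the restriction of $(\beta,W)$ to $R_U(I)\cap U$. Unless both $\New(I)$ and $\Old(I)$ hold, declare failure. If both hold, replace $E$ by $E\cup R_U(I)$.
\end{enumerate}
The algorithm stops when it declares failure. It \emph{succeeds} if it reaches $|S\cap E|\ge m$.
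\end{algorithm}

\emph{The probability of success.} Each completed round adds a block of $S$ to $E$, so there are at most $m$ rounds. Each chosen block excludes at most $D_{2r+11}$ blocks from later choices. Hence step~\ref{step:a} is always possible, by~\eqref{eq:balanced}.

The sets examined in step~\ref{step:b} are pairwise disjoint over the whole run, so this step fails with conditional probability at most $\delta$. By~\ref{R4} and induction, given everything revealed before step~\ref{step:c}, the restriction of $(\beta,W)$ to the current set $U$ has its original law. As $a$ is balanced, step~\ref{step:c} fails with conditional probability at most $2\delta$. The algorithm therefore succeeds with probability at least $(1-3\delta)^m$.

\smallskip
\emph{Gluing the rounds.} Condition on a successful run. Consider one round, with its sets $E$, $U$ and $I$. Every block $b$ in or adjacent to $I$ satisfies $[b]_3\subseteq[a]_{r+5}\subseteq\cA_1$, and so it is clear by~\eqref{eq:clear}. Call the round \emph{glued} if some block of $E$ is in or adjacent to $I$, or if some $b\in R_U(I)\cap E$ satisfies $[b]_3\subseteq\cA_2$. In a glued round, $R_U(I)\cap E$ contains a clear block, by~\ref{R1}, \ref{R2} and~\eqref{eq:clear}.

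The set $\cA_2$ is independent of the run, and $\Old(I)$ holds in each round. So being glued is an increasing event in $\cA_2$ of probability at least $1-\delta$. By Harris' inequality for product measures, all rounds are glued with probability at least $(1-\delta)^m$.

Suppose that this happens. We show by induction on the rounds that
\begin{equation}\label{eq:exit}
C^*(b)\not\subseteq\Lambda\quad\text{for every clear block }b\in E.
\end{equation}
This is obvious for $E=E_0$. In each round, $U$ is disjoint from $F$, so $\beta\cap U\subseteq\beta^*$ and $W^*\subseteq W_U$. By Lemma~\ref{l:gluing}, all clear blocks of $R_U(I)$ have the same component. One of them was in $E$ before the round, so~\eqref{eq:exit} is preserved.

\smallskip
\emph{Creating probes.} At the end of the run, $S\cap E$ contains at least $m/D_{31}\ge t\sigma^{-D_{15}}$ blocks at pairwise distances greater than $31$. For these blocks $b$, the events $\{[b]_{15}\subseteq\cA_3\}$ are independent of one another and of everything used so far. Each has probability at least $\sigma^{D_{15}}$. A binomial variable whose mean is at least the integer $t$ is at least $t$ with probability at least $1/2$. So, with conditional probability at least $1/2$, at least $t$ of these events occur.

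When $[b]_{15}\subseteq\cA_3$, the block $b$ is clear, by~\ref{R2} and~\eqref{eq:clear}. Its centre then satisfies~\eqref{eq:probe} and, by~\eqref{eq:exit}, lies in a black component not contained in $\Lambda$. Altogether, with probability at least
\[
\tfrac12(1-3\delta)^m(1-\delta)^m\ge\tfrac12(1-4\delta)^{Lt}\ge\tfrac12e^{-\eps t},
\]
there are $t$ centres of blocks of $S$, at pairwise distances greater than $30$, that satisfy~\eqref{eq:probe} and lie in black components not contained in $\Lambda$. This event depends only on $(\beta^*,W^*)$ and decreases as $\Lambda$ grows. Since $S$ is finite, letting $\Lambda$ exhaust $X$ completes the proof.
\end{proof}

\subsection{Nonamenable spaces and proof of Theorem~\ref{thm:nonamenable}}

We return to the notation from the beginning of Section~\ref{s:proof}. We derive~(b) from~(a) by the series argument of Kesten~\cite{K81}, and~(c) from~(a) by the argument in Pete's appendix to~\cite{CP04}.

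First note that, almost surely, all cells are bounded. Indeed, fix $\varrho>0$ and put $m_j\coloneqq\mu(B(o,j))$. Suppose that a nucleus in $B(o,\varrho)$ has an unbounded cell. Since cells are connected, for every large $j$ there is a centre $z\in B(o,j+1)$ such that $B(z,j-\varrho-1)$ contains no nucleus. The space is geodesic and cocompact, so $m_{j+1}/m_j$ is bounded for $j\ge 1$. Hence there are $O(m_j)$ such centres, and each of these balls has measure at least $c_\varrho m_j$ for some $c_\varrho>0$. The probability of our event is thus $O(m_je^{-\lambda c_\varrho m_j})$, which tends to $0$. In particular, every cell has finitely many neighbours, and a cluster is bounded exactly when it has finitely many cells.

\begin{proof}[Proof of Theorem~\ref{thm:nonamenable}]
Let $h\coloneqq\inf_{n>0}\Phi(n)/n>0$. Then $\Phi(F_o)\ge h\mu(F_o)$, so $\mu(F_o)$ has an exponential tail on $\cE$ by~\eqref{eq:general}. The same then holds for $\mu(C_o)$.

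If $A\supseteq C_o$ is compact, then $A\cup\partial A$ contains the $1$-neighbourhood of the connected set $C_o$. The measure of this neighbourhood is at least a constant times $\diam(C_o)$. As $\mu(A\cup\partial A)\le(1+1/h)\mu(\partial A)$, the bound~\eqref{eq:general} also gives an exponential tail for the diameter.

Let $N_o$ be the number of cells meeting $C_o$. The nuclei of these cells lie in $F_o$. By~\eqref{eq:markov},
\[
\EE\bigl[\mathbf 1_{\cE}\,2^{N_o}e^{-\lambda\mu(F_o)}\bigr]\le\int_{\cN}2^{|\nu|}e^{-2\lambda\mu(F_o(\nu))}\,M(\mathrm d\nu)\le1,
\]
because the integral is the probability of $\cE$ when all four intensities are doubled. Markov's inequality now gives constants $C,c>0$ such that
\begin{equation}\label{eq:cells}
\PP(\cE,\ N_o\ge n)\le2^{-n/2}+\PP\Bigl(\cE,\ \mu(F_o)\ge\frac{n\log2}{2\lambda}\Bigr)\le Ce^{-cn}.
\end{equation}
This proves~(a).

Since spheres have measure zero, $o$ almost surely lies in a unique cell. In the uncoloured tessellation, consider the connected sets of $j\ge1$ cells that contain this cell and have exactly $k$ neighbouring cells. Let $a_{j,k}$ be their expected number, which does not depend on $p$. Then
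\begin{equation}\label{eq:series}
p-\theta(p)=\sum_{j,k}a_{j,k}\,p^j(1-p)^k
\qquad\text{and}\qquad
\sum_{j+k=n}a_{j,k}\,p^j(1-p)^k\le Ce^{-cn}.
\end{equation}
The identity holds at every parameter, and the inequality at our fixed $p$ follows from~\eqref{eq:cells}. Hence $\sum_{j,k}a_{j,k}z^j(1-z)^k$ converges uniformly on the complex neighbourhood of $p$ given by $|z|<e^{c/2}p$ and $|1-z|<e^{c/2}(1-p)$. This proves~(b).

Finally, consider the sets counted by $a_{j,k}$ with $j+k=n$ that are entirely black and have at most $\alpha n$ black neighbours. By~\eqref{eq:series}, their expected number is at most
\[
\sum_{j+k=n}a_{j,k}\,p^j\sum_{i\le\alpha n}\binom ki(1-p)^{k-i}
\le Ce^{-cn}(1-p)^{-\alpha n}\sum_{i\le\alpha n}\binom ni\le Ce^{-cn/2},
\]
provided that $\alpha>0$ is small enough. By the Borel--Cantelli lemma, almost surely every sufficiently large finite connected set $S$ of black cells containing $o$ has at least $\alpha|S|$ black neighbours. Every cell contains a neighbourhood of its nucleus, so applying this to a countable dense set of points $o$ proves~(c).
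\end{proof}

\begin{remark}
The exponential decay in Theorem~\ref{thm:nonamenable}(a) has the right order. Let $P$ be a geodesic of length $n$ starting at $o$. Require every block of $[P]_5$ to contain a black nucleus and no white one, and every block of $[P]_{15}\setminus[P]_5$ to contain a white nucleus and no black one. This involves $O(n)$ blocks, so it has probability $e^{-O(n)}$. On this event, $C_o$ contains the $1$-neighbourhood of $P$ and contains no point at distance $10$ from $P$.
\end{remark}

\end{document}
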